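\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{\indent Theorem}[section]
\newtheorem{lemma}[theorem]{\indent Lemma}
\newtheorem{corollary}[theorem]{\indent Corollary}
\newtheorem{fact}[theorem]{\indent Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent Remark}
\newtheorem{example}[theorem]{\indent Example}

\def\C{{\mathbf{C}}}
\def\R{{\mathbf{R}}}
\def\D{{\mathbf{D}}}

\title[Exceptional values of the Lagrangian Gauss map]
{A short proof of the three-value theorem for the Gauss map of improper affine fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kawakami and Nakajo that a nonconstant Lagrangian Gauss map of a
weakly complete improper affine front has at most three exceptional values. The analytic tools are the
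uniformization theorem, the classical Schwarz lemma and the Cauchy--Pompeiu formula. With other exponents,
the same argument proves Fujimoto's four-value theorem for complete minimal surfaces.
\end{abstract}

\maketitle

\section*{Introduction}

Improper affine spheres in $\R^{3}$, like minimal surfaces, can be described by holomorphic data.
Mart\'inez \cite{Ma} extended this description to surfaces with singularities, now called improper affine
fronts, and attached to each of them a meromorphic function $\nu$, the Lagrangian Gauss map.
Kawakami and Nakajo \cite{KN} proved that a nonconstant $\nu$ has at most three exceptional values if the
front is weakly complete, and at most two if it is complete. The second bound comes from a count on a
closed Riemann surface. The first is the transcendental part of their work and the source of its
applications. It is the affine counterpart of Fujimoto's theorem \cite{Fu} that the Gauss map of a complete
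nonflat minimal surface in $\R^{3}$ omits at most four values, which sharpened results of
Osserman \cite{Os} and Xavier \cite{Xa}.

We know of two earlier routes to the three-value theorem. The one taken in \cite{KN} and \cite{Ka} is
Fujimoto's, and it remains in use in recent work on minimal surfaces \cite{Li}. It starts from a weighted
estimate for $\nu'$, proved by the Ahlfors--Schwarz method. One then builds a flat metric away from the
critical points of $\nu$, takes a maximal flat disk, shows that a suitable radius does not run into a
critical point, and estimates the length of this radius. The other route is the rescaling method of
Ros \cite{Ro}, adapted to fronts by Kasao and Kawakami \cite{KK}. In its latest form \cite{Ks}, it reduces
the problem to bounded curvature by normal families, and then combines the same weighted estimate with
Yau's Schwarz lemma and an auxiliary flat metric.

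The purpose of this paper is to give a proof which needs no derivative of $\nu$, no auxiliary flat metric,
no curvature computation and no rescaling. It consists of two observations. First, if $\lambda|dz|$ is a
complete length element on the unit disk, then Cauchy's formula shows that $|h|\lambda$ is not integrable
for any zero-free holomorphic function $h$. Second, a function omitting four values lifts to a closed
Riemann surface of genus four, and the compactness of this surface yields such an $h$ with
$|h|\lambda\leq C(1-|z|)^{-5/6}$.

The closest earlier argument is that of Xavier \cite{Xa}. The plan of contradicting completeness by an
integrable function on the disk is his. He used an $L^{p}$ theorem of Yau \cite{Ya} and obtained a bound
which is not sharp. Our first observation is a form of Gaffney's $L^{1}$ Stokes theorem \cite{Ga}, and we
prove it by the usual cutoff argument. Lifting a function with omitted values to the disk goes back to
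Picard, and taking roots of such a function is also a classical device, used in \cite{Xa} and \cite{Ro}.
What we have not found in the literature is that these ingredients together give the sharp bound.

The paper is arranged as follows. Section 1 fixes the notation and states the classical facts that we use.
Section 2 records the count for complete fronts, so that both bounds of \cite{KN} are covered; it is not new
and is not used later. Section 3 contains the new proof of the three-value theorem
(Theorem \ref{main}). Section 4 applies the argument to flat fronts in hyperbolic three-space and to
minimal surfaces.

\section{Preliminaries}

All surfaces are connected. We write $\D$ for the unit disk in $\C$ and $dA$ for the Euclidean area element.

By the representation formula of Mart\'inez \cite{Ma}, an {\it improper affine front} is a map
\begin{equation}\label{rep}
\psi=\biggl(G+\bar{F},\ \frac{|G|^{2}-|F|^{2}}{2}+\Re\int (G\,dF-F\,dG)\biggr)
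\colon \Sigma\to\C\times\R=\R^{3},
\end{equation}
where $\Sigma$ is a Riemann surface and $(F,G)\colon\Sigma\to\C^{2}$ is a holomorphic immersion for which
the integral has no real periods. Its {\it Lagrangian Gauss map} and its {\it induced metric} are
\begin{equation}\label{data}
\nu=\frac{dF}{dG},\qquad d\tau^{2}=2(|dF|^{2}+|dG|^{2})=2(1+|\nu|^{2})|dG|^{2}.
\end{equation}
An {\it exceptional value} of $\nu$ is a point of $\C\cup\{\infty\}$ which $\nu$ omits.
The front is {\it weakly complete} if $d\tau^{2}$ is complete. It is {\it complete} if
$|d(G+\bar{F})|^{2}$ agrees with a complete Riemannian metric outside a compact set.

Besides the Schwarz lemma and the theorems of Liouville, Riemann--Hurwitz and Hopf--Rinow, the proof of
Theorem \ref{main} uses two textbook facts.

\begin{fact}[Uniformization, {\cite[\S 27]{Fo}}]\label{unif}
A simply connected Riemann surface is biholomorphic to $\C\cup\{\infty\}$, $\C$ or $\D$.
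A closed Riemann surface $S$ of genus at least two has a holomorphic universal covering $\D\to S$.
\end{fact}

The deck transformations are automorphisms of $\D$, so the Poincar\'e length element $|dw|/(1-|w|^{2})$
descends to $S$.

\begin{fact}[Cauchy--Pompeiu formula, {\cite[Theorem 1.2.1]{Ho}}]\label{CP}
If $v\colon\C\to\C$ is a Lipschitz function with compact support, then
\[
v(0)=-\frac{1}{\pi}\int_{\C}\frac{\partial v}{\partial\bar{z}}\,\frac{dA}{z}.
\]
\end{fact}

This is usually stated for $C^{1}$ functions. The Lipschitz case follows by mollification and dominated
convergence, since $1/|z|$ is locally integrable.

\section{The ramification estimate for complete improper affine fronts}

The following fact is needed only in this section.

\begin{fact}[\cite{Hu}, \cite{Ma}, \cite{UY}]\label{ends}
A complete improper affine front is weakly complete. Its domain $\Sigma$ is a closed Riemann surface
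$\overline{\Sigma}$ with finitely many points, the ends, removed, and $F$ and $G$ are meromorphic on
$\overline{\Sigma}$.
\end{fact}

For nonconstant $\nu$ and $b\in\C\cup\{\infty\}$, let $m_{b}$ be the least multiplicity with which $\nu$
takes the value $b$ on $\Sigma$, with $m_{b}=\infty$ if $b$ is omitted. The {\it totally ramified value
number} $\delta_{\nu}=\sum_{b}(1-1/m_{b})$ is at least the number of exceptional values.

\begin{theorem}[{\cite[Theorem 2.2]{KN}}]
Consider a complete improper affine front of genus $\gamma$ with $k$ ends, and let $\nu$ have degree
$d\geq 1$ on $\overline{\Sigma}$. Then
\[
\delta_{\nu}\leq 2+\frac{2\gamma-2+k}{d}<3.
\]
In particular, $\nu$ has at most two exceptional values.
\end{theorem}

\begin{proof}
We condense the count of \cite{KN}. If $k_{b}$ ends lie over $b$, then at most $d/m_{b}+k_{b}$ points of
$\overline{\Sigma}$ lie over $b$, so the branching order over $b$ is at least $d(1-1/m_{b})-k_{b}$.
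The total branching order is $2d+2\gamma-2$, and summing over $b$ gives the first inequality.

Choose $c\in\C$ different from the values of $\nu$ at the ends, and put $H=F-cG$. Then
\[
|dH|=\frac{|\nu-c|}{\sqrt{2(1+|\nu|^{2})}}\,d\tau .
\]
Hence $dH$ has exactly $d$ zeros on $\Sigma$, counted with multiplicity. Since $d\tau^{2}$ is complete,
$H$ has a pole at every end, and there $dH$ has a pole of order at least two. Thus $2\gamma-2\leq d-2k$.
Finally $k\geq 1$, because $H$ is holomorphic and nonconstant on $\Sigma$. This gives the second inequality.
\end{proof}

\section{Exceptional values of the Lagrangian Gauss map of weakly complete improper affine fronts}

We now turn to the main theorem. It makes no assumption on the topology of $\Sigma$ or on the singular set.

\begin{theorem}[{\cite[Theorem 3.2]{KN}}]\label{main}
The Lagrangian Gauss map of a weakly complete improper affine front in $\R^{3}$ either is constant or has
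at most three exceptional values.
\end{theorem}

The bound is attained by the following variant of \cite[Example 3.3]{KN}.

\begin{example}
On the universal cover of $\C\setminus\{0,1\}$, take $(F,G)=(\log z,\log(z-1))$. The metric
$d\tau^{2}=2(|z|^{-2}+|z-1|^{-2})|dz|^{2}$ is complete, and $\nu=(z-1)/z$ omits $0$, $1$ and $\infty$.
\end{example}

We prove two lemmas. The first concerns only completeness, and the second only omitted values.

\begin{lemma}\label{cauchy}
Let $\lambda^{2}|dz|^{2}$, with $\lambda>0$, be a complete Riemannian metric on $\D$. If $h$ is holomorphic
on $\D$ and $\int_{\D}|h|\lambda\,dA<\infty$, then $h(0)=0$.
\end{lemma}

\begin{proof}
Let $r$ be the distance from $0$ in this metric. It is locally Lipschitz, and its Euclidean gradient
satisfies $|\nabla r|\leq\lambda$ almost everywhere. For $\varepsilon>0$, put
$\phi=\max\{1-\varepsilon r,\,0\}$. Then $\phi(0)=1$ and
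$|\partial\phi/\partial\bar{z}|\leq\varepsilon\lambda/2$ almost everywhere. By completeness, $\phi$ has
compact support in $\D$. Fact \ref{CP}, applied to $v=\phi h$, gives
\[
|h(0)|=\frac{1}{\pi}\biggl|\int_{\D}h\,\frac{\partial\phi}{\partial\bar{z}}\,\frac{dA}{z}\biggr|
\leq\frac{\varepsilon}{2\pi}\int_{\D}\frac{|h|\lambda}{|z|}\,dA .
\]
The last integral is finite, because $|h|\lambda$ is integrable on $\D$ and bounded near $0$.
Let $\varepsilon\to 0$.
\end{proof}

\begin{lemma}\label{lift}
Let $\nu$ be a nonconstant holomorphic function on a simply connected Riemann surface $\Sigma$ which omits
three distinct values $a_{1},a_{2},a_{3}\in\C$. Then $\Sigma$ can be identified with $\D$, and there are a
zero-free holomorphic function $B$ on $\D$ and a constant $C$ such that
\[
(1+|\nu(z)|)\,|B(z)|\leq C(1-|z|)^{-5/6}.
\]
\end{lemma}

\begin{proof}
Put $P(x)=(x-a_{1})(x-a_{2})(x-a_{3})$, and let $S$ be the closed Riemann surface of
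\[
y^{5}=P(x).
\]
The five-sheeted map $x\colon S\to\C\cup\{\infty\}$ is totally branched over $a_{1},a_{2},a_{3},\infty$ and
unbranched elsewhere. By the Riemann--Hurwitz formula, $S$ has genus four.

Consider the one-form $\alpha=dx/y^{4}$. Over $a_{j}$ there is a local coordinate $t$ with
$x=a_{j}+t^{5}$, and $y$ has a simple zero, so $\alpha$ has neither a zero nor a pole. The same is clear at
the unbranched points. At the point $p_{\infty}$ over $\infty$ we can write $x=t^{-5}$, and $y$ has a triple
pole, so $\alpha$ has a zero of order $12-6=6$. Therefore $(1+|x|)^{6/5}|\alpha|$ is a continuous length
element on all of $S$. Since $S$ is compact, its ratio to the Poincar\'e length element is bounded.
Thus, if $\varpi\colon\D\to S$ is any holomorphic universal covering and $\varpi^{*}\alpha=f(w)\,dw$, there
is a constant $C_{0}$ with
\begin{equation}\label{compact}
\bigl(1+|x(\varpi(w))|\bigr)^{6/5}\,|f(w)|\leq\frac{C_{0}}{1-|w|^{2}}\leq\frac{C_{0}}{1-|w|}.
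\end{equation}
Moreover, $f$ vanishes only on $\varpi^{-1}(p_{\infty})$.

As $\Sigma$ is simply connected, the zero-free function $P(\nu)$ has a holomorphic fifth root, and the map
\[
(\nu,P(\nu)^{1/5})\colon\Sigma\to S\setminus\{p_{\infty}\}
\]
can be written as $\varpi\circ u$ with $u\colon\Sigma\to\D$ holomorphic. Then $x\circ\varpi\circ u=\nu$, and
$f\circ u$ has no zeros. Since $u$ is bounded and nonconstant, Fact \ref{unif} and Liouville's theorem allow
us to take $\Sigma=\D$. Composing $\varpi$ with an automorphism of $\D$, we arrange that $u(0)=0$. The
Schwarz lemma gives $|u(z)|\leq|z|$. Now let $B$ be a holomorphic branch of $(f\circ u)^{5/6}$, put $w=u(z)$
in \eqref{compact}, and raise both sides to the power $5/6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\nu$ is nonconstant and omits four values. Passing to the universal cover preserves the image
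of $\nu$ and the completeness of $d\tau^{2}$, so we may take $\Sigma$ simply connected. A unitary
transformation of $(F,G)$ preserves $d\tau^{2}$ and changes $\nu$ by a rotation of the Riemann sphere, and
every rotation arises in this way. So we may take $\infty$ to be one of the four values. Then $dG$ has no
zeros, because $dF=\nu\,dG$ and $(F,G)$ is an immersion.

Take $\Sigma=\D$ and $B$ as in Lemma \ref{lift}. Write $d\tau=\lambda|dz|$, and put $h=B/G'$.
By \eqref{data},
\[
|h|\lambda=\sqrt{2(1+|\nu|^{2})}\,|B|\leq\sqrt{2}\,C(1-|z|)^{-5/6},
\]
which is integrable on $\D$. Lemma \ref{cauchy} gives $h(0)=0$, although $B$ has no zeros. This is a
contradiction.
\end{proof}

\begin{remark}
Up to a bounded factor, $(1+|x|)^{6/5}|\alpha|$ is Fujimoto's weight in \cite[Lemma 3.4]{KN} with $q=4$ and
$\eta=1/5$. On $S$ this weight has no singularities, so compactness replaces the derivative estimate.
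The critical points of $\nu$ play no role because we use the function $f\circ u$, and not the pulled-back
form $(f\circ u)\,du$. It is essential that $\lambda$ appears to the first power in Lemma \ref{cauchy}.
Integration against the area element $\lambda^{2}dA$, as in Xavier's method, would lead to
$(1-|z|)^{-5/3}$, which is not integrable.
\end{remark}

As observed in \cite{KN}, the theorem implies the affine Bernstein theorem of J\"orgens \cite{Jo} and
Calabi \cite{Ca}.

\begin{corollary}
Elliptic paraboloids are the only locally strongly convex improper affine spheres in $\R^{3}$ with complete
affine metric.
\end{corollary}

\begin{proof}
After exchanging $F$ and $G$ if needed, the affine metric is $|dG|^{2}-|dF|^{2}$ (see \cite{Ma}). It is
positive definite and at most $d\tau^{2}$. Hence $|\nu|<1$ and $d\tau^{2}$ is complete, so $\nu$ is a
constant $c$ by Theorem \ref{main}. Now $|dG|^{2}$ is complete, so $G\colon\Sigma\to\C$ is a covering and
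hence biholomorphic. Thus $(F,G)=(cz+b,z)$ on $\C$, with $|c|<1$. By \eqref{rep}, the surface is the entire
graph of a quadratic polynomial, and strong convexity makes it an elliptic paraboloid.
\end{proof}

\section{Exceptional values for flat fronts in hyperbolic three-space and for minimal surfaces}

The same proof gives Kawakami's generalization of Theorem \ref{main}.

\begin{theorem}[\cite{Ka}]\label{general}
Let $g$ be a nonconstant meromorphic function and $\omega$ a holomorphic one-form on a Riemann surface, and
let $m$ be a positive integer. If $(1+|g|^{2})^{m}|\omega|^{2}$ is a complete Riemannian metric, then $g$
has at most $m+2$ exceptional values.
\end{theorem}

\begin{proof}
Suppose that $g$ omits $m+3$ values, and pass to the universal cover. For $|a|^{2}+|b|^{2}=1$, the
substitution
\[
(g,\omega)\longmapsto\biggl(\frac{ag+b}{\bar{a}-\bar{b}g},\ (\bar{a}-\bar{b}g)^{m}\omega\biggr)
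\]
preserves the metric. So we may assume that the omitted values are $a_{1},\dots,a_{m+2}$ and $\infty$. Then
$\omega$ has no zeros.

Fix a prime $n>m+3$. In the proof of Lemma \ref{lift}, use the surface
$y^{n}=\prod_{j=1}^{m+2}(x-a_{j})$ and the form $\alpha=dx/y^{n-1}$. There is again a single point
$p_{\infty}$ over $\infty$, where $x$ and $y$ have poles of orders $n$ and $m+2$. The form $\alpha$ is
holomorphic and vanishes only at $p_{\infty}$, to the order
\[
N=(m+2)(n-1)-(n+1)=mn+(n-m-3)>mn.
\]
Hence the genus is $1+N/2>1$, and \eqref{compact} holds with $N/n$ in place of $6/5$. As before, the domain
is $\D$, and the zero-free function $B=(f\circ u)^{mn/N}$ satisfies
\[
(1+|g|)^{m}|B|\leq C(1-|z|)^{-mn/N}.
\]
Since $mn/N<1$, the function $h=B\,dz/\omega$ contradicts Lemma \ref{cauchy}.
\end{proof}

A flat front in hyperbolic three-space has two holomorphic canonical forms $\omega$ and $\theta$ on its
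universal cover, and it is weakly complete when the Riemannian metric $|\omega|^{2}+|\theta|^{2}$ is complete
(see \cite[Section 4]{KN}). An oriented minimal surface in $\R^{3}$ with Gauss map $g$ has the metric
$(1+|g|^{2})^{2}|\omega|^{2}$ for a holomorphic one-form $\omega$. The cases $m=1$, $g=\theta/\omega$ and
$m=2$ of Theorem \ref{general} therefore give the following results.

\begin{corollary}[{\cite[Theorem 4.5]{KN}}, \cite{Fu}]
For a weakly complete flat front in hyperbolic three-space, the ratio $\theta/\omega$ either is constant or
has at most three exceptional values. The Gauss map of a complete nonflat oriented minimal surface in
$\R^{3}$ has at most four exceptional values.
\end{corollary}

\end{document}
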